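# Frozen moments, relaxation and local modes in a microscopic model of frustrated Laves hydrides

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hydrides R(Mn₁₋ₓAlₓ)₂H_y, neutron scattering finds static short range order together with nearly uncorrelated fluctuating spins. We prove this coexistence in a classical Heisenberg model on the Laves lattice, where slow hydrogen atoms set the sign of the Mn–Mn exchange. The Mn spins freeze at a temperature bounded below by a fixed fraction of the exchange, however short their correlation length. The frozen state is collinear and rigid over the whole sample. The rare earth spectrum splits into a static line, a central line and discrete local modes, whose weights we calculate and whose widths we bound.

## I. Introduction

Many frustrated magnets develop static moments without magnetic Bragg peaks. Such a state is often described as an assembly of frozen clusters, with a size read from the diffuse scattering. This description leaves open what holds the clusters still.

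The Laves hydrides raise the question sharply. Their Mn atoms form a pyrochlore lattice, and a hydrogen atom near a Mn pair can reverse its exchange. Ordered hydrogen gives long range antiferromagnetism [1], and couplings between the two kinds of order continue to be found [2]. Cadavez-Peres et al. [3] disordered the hydrogen by Al substitution. They observed static correlations with a temperature independent length L_c of 13–30 Å, setting in at T_SRO = 135–250 K. Almost uncorrelated spins kept fluctuating below T_SRO. In the Tb compounds one energy scale fell on cooling and another rose, and these were assigned to relaxation and to local excitations. The interpretation rested on fitted lineshapes and a cluster picture.

Existing theory covers parts of this behavior. Freezing of Heisenberg pyrochlores with bond disorder has been studied by simulation and replica methods [4], and magnetoelastic coupling can make the freezing temperature nearly independent of the disorder [5]. For Ising spins, bonds that equilibrate with the spins are known to store a hidden pattern of the Mattis type [6]. This idea is related to the Nishimori line [7] and to the partial quenches of Ref. [8], and we borrow it. For continuous spins, Garban and Spencer [9] proved order on the Nishimori line. Their bonds carry random rotations, which are anisotropic in the Heisenberg case, and their proof uses independent bond energies. We know of no earlier proof of freezing for isotropic Heisenberg spins with equilibrated scalar bonds.

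Here we give such a proof, and derive the coexistence and the two kinds of fluctuation from one Hamiltonian. We also find that the freezing temperature is not limited by L_c, contrary to the cluster estimate of Ref. [3]. The work is theoretical and contains no new data or fits.

## II. Model description

Lengths are in eighths of the cubic cell. Let 𝕃 be the fcc lattice generated by (4,4,0), (4,0,4) and (0,4,4). The R sites r are 𝕃 and 𝕃+(2,2,2). The Mn sites i are 𝕃 shifted by (5,5,5), (5,7,7), (7,5,7) and (7,7,5). Each Mn has six Mn neighbors, at vectors of type ⟨2,2,0⟩, and six R neighbors, at vectors of type ⟨1,1,3⟩. Each R sits in a cage of twelve Mn.

The sites carry unit vectors $S_i$ and $R_r$. Each Mn–Mn bond carries a variable $\tau_{ij}=\pm1$, which records the presence or absence of hydrogen. We take

$$-\frac{\mathcal H}{k_BT}=a\sum_{\langle ij\rangle}\tau_{ij}\,S_i\cdot S_j+h\sum_{\langle ij\rangle}\tau_{ij}+b\sum_r R_r\cdot B_r,\qquad B_r=\sum_{j\in\text{cage}(r)}S_j. \tag{1}$$

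Here $a=K/k_BT$, $b=K_R/k_BT\ge0$ and $h\ge0$. The Y compounds correspond to $b=0$.

Let $\sigma^0_i=\pm1$ be the collinear structure of an ordered parent compound. The substitution $S_i\to\sigma_i^0S_i$, $\tau_{ij}\to\sigma^0_i\tau_{ij}\sigma^0_j$ turns (1) into a model where $h$ favors the parent's hydrogen superstructure and the R–Mn couplings have the signs $\sigma^0_j$. It multiplies Mn correlations by $\sigma_i^0\sigma_j^0$, which moves the diffuse peaks to the parent's propagation vector. We therefore work with (1). Complete hydrogen disorder is $h=0$. At every $T>0$ a finite fraction of the Mn triangles is frustrated, since each $\tau_{ij}$ takes either sign with conditional probability at least $1/(1+e^{2a+2h})$.

Our physical assumption is that hydrogen equilibrates on the laboratory time scale but is immobile on the neutron time scale. We write $\mathbb E$ for the average in any infinite volume Gibbs state of (1) that is invariant and ergodic under 𝕃. Such states exist [10].

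For a finite set of sites Λ, the *frozen variables* $\mathcal F_\Lambda$ are all the $\tau_{ij}$ and the spins outside Λ. For a spin $X_\alpha$ of either species, set

$$\bar X_\alpha=\mathbb E[X_\alpha|\mathcal F_\Lambda],\qquad \delta X_\alpha=X_\alpha-\bar X_\alpha,\qquad q_\alpha(\Lambda)=\mathbb E|\bar X_\alpha|^2 .$$

As Λ grows, $\bar X_\alpha$ converges to the static moment $m_\alpha$, and $q_\alpha(\Lambda)$ decreases to the Edwards–Anderson parameter $q_\alpha$. For any stationary dynamics at fixed $\mathcal F_\Lambda$, the autocorrelation of $X_\alpha$ is $q_\alpha(\Lambda)$ plus that of $\delta X_\alpha$. The elastic fraction is thus at least $q_\alpha$, whatever the size of Λ.

Below, $C$ and $c$ are positive constants that depend only on the lattice.

## III. Static correlations

**Result 1.** *(a) If $6(a+b)<1$ and $12b<1$, all static moments vanish.*

*(b) Suppose that $\kappa=\max\{6\tanh h+6\tanh b,\ 12\tanh b\}<1$. Then for every $a$,*

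$$|\mathbb E\,X_\alpha\cdot X_\beta|\le \frac{\kappa^{d(\alpha,\beta)}}{1-\kappa}, \tag{2}$$

*where $d$ counts Mn–Mn and R–Mn steps. Neither the total nor the static scattering has a magnetic Bragg peak.*

For (a), recall that a pair interaction has a unique Gibbs state if the oscillations of the terms containing any one site sum to less than 2 (Ref. [10], Prop. 8.8). This holds here for every hydrogen arrangement. The unique state is rotation invariant, so $m_\alpha=0$.

For (b), choose signs $\eta_\alpha$, equal to $+1$ outside a finite set, and apply the flips

$$X_\alpha\to\eta_\alpha X_\alpha,\qquad \tau_{ij}\to\eta_i\tau_{ij}\eta_j .$$

The first term of (1) is unchanged. Among the configurations related by these flips, the $\eta_\alpha$ are distributed as Ising spins with couplings $h\tau_{ij}$ and $bR_r\cdot S_j$. Hence $|\mathbb EX_\alpha\cdot X_\beta|\le\mathbb E|\langle\eta_\alpha\eta_\beta\rangle|$.

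By Ginibre's inequality, this Ising correlation is at most that of the ferromagnet with couplings $h$ and $b$. By Fisher's bound, the latter is at most the sum over self-avoiding paths of the product of the hyperbolic tangents of the couplings [11]. Paths of $k$ steps from a given site contribute at most $\kappa^k$. Paths through the boundary drop out as the finite set grows, which gives (2).

The total structure factor is therefore bounded. The static one is smaller, because conditional averaging reduces the mean square of every linear combination of spins.

## IV. Frozen Mn moments

**Result 2.** *There is a constant $a_0$ with the following property. For $a\ge a_0$, $0\le h\le a/4$ and any $b\ge0$, there is a unit vector $n$ such that, for all Mn sites $i,j$,*

$$\mathbb E(n\cdot S_i)^2\ge1-\frac Ca,\qquad q_i\ge1-\frac Ca,\qquad \mathbb E\Big[\big(\mathbb E[S_i\cdot S_j|\tau]\big)^2\Big]\ge1-\frac Ca. \tag{3}$$

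The last quantity is the spin glass correlation at fixed hydrogen positions. It does not decay with distance, even when (2) holds.

We first show that the spins share a common axis. We then show that the hydrogen fixes their relative signs along it.

### A. A Gaussian bound

Fix a unit vector $e$, put $f_i=(e\cdot S_i)^2$, and assume $a\ge1$. We claim that, for summable numbers $u_{ij}=-u_{ji}$ with $|u_{ij}|\le1/12$,

$$\mathbb E\exp\Big[a\sum_{\langle ij\rangle}u_{ij}(f_i-f_j)\Big]\le\exp\Big[12a\sum_{\langle ij\rangle}u_{ij}^2\Big]. \tag{4}$$

The method is reflection positivity [12], which has also been applied to nematics and to other kernels on the sphere [13]. The usual shift of the spins does not respect the flip symmetry of Sec. III, so we replace it by a dilation.

**a) Bond weights.** For $|u|<1$ define

$$w_u(S,S')=(1-u^2)^{3/4}\,e^{au(f-f')}\sum_{\tau=\pm1}e^{\tau\left(a\sqrt{1-u^2}\,S\cdot S'+h\right)} .$$

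Summing (1) over $\tau_{ij}$ gives the bond weight $w_0$. For $|u|\le1/2$ we have $1-\sqrt{1-u^2}\le u^2$ and $-\frac34\ln(1-u^2)\le u^2$, so

$$w_u\ge w_0\,e^{au(f-f')-2au^2}. \tag{5}$$

Let $\Theta=2ee^T-1$, $u=\tanh t$, $U=e^{t\Theta/2}$ and $\varphi(y)=e^{-a|y|^2}$. Since $\Theta^2=1$, we have $U^2+U^{-2}=2\cosh t$. A Gaussian integration gives

$$\int d^3y\,\varphi(Uy-S)\,\varphi(U^{-1}y-\tau S')=\mathcal N(1-u^2)^{3/4}e^{au(f-f')+\tau a\sqrt{1-u^2}\,S\cdot S'},$$

with $\mathcal N=(\pi/2a)^{3/2}e^{-a}$. Define the two-component function

$$\Phi^u_S(y)=\Big(\frac{\det U}{2\mathcal N}\Big)^{1/2}\begin{pmatrix}\sqrt{\cosh h}\,[\varphi(Uy-S)+\varphi(Uy+S)]\\ \sqrt{\sinh h}\,[\varphi(Uy-S)-\varphi(Uy+S)]\end{pmatrix}.$$

It is real because $h\ge0$. Its scalar products are

$$\langle\Phi^u_S,\Phi^{-u}_{S'}\rangle=w_u(S,S'),\qquad \langle\Phi^u_S,\Phi^{u}_{S'}\rangle=w_0(S,S'). \tag{6}$$

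The second identity follows from the case $u=0$ by the change of variable $y\to Uy$.

**b) Reflections.** The planes $x_1-x_2\in4\mathbb Z$ are mirror planes of the structure, and they contain all R sites. The only couplings that cross them are the Mn–Mn bonds parallel to $(1,-1,0)$. Each such bond crosses one plane and joins two mirror images.

Take the torus with periods $N(4,-4,0)$, $N(4,4,0)$ and $N(0,0,8)$. Each mirror and its opposite plane cut it into two halves. Let $Z(u)$ be the partition function with weights $w_{u_{ij}}$ on the bonds of this direction.

At fixed spins on the two planes, (6) expresses $Z(u)$ as a scalar product of a left and a right factor. Applying the Cauchy–Schwarz inequality to this product, and then to the integral over the plane spins, gives

$$Z(u)^2\le Z(u^+)Z(u^-).$$

Here $u^\pm$ equals $u$ on one half, is its mirror image on the other, and vanishes on the crossing bonds.

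Among the assignments with values in the finite set $\{0,\pm u_{ij}\}$, choose a maximizer of $Z$ with the fewest nonzero entries. If it had a nonzero entry, we could reflect through that bond. Both $u^\pm$ would be maximizers, and one would have fewer nonzero entries. Hence $Z(u)\le Z(0)$.

With (5), the torus average of

$$Y=\exp\Big[a\sum u_{ij}(f_i-f_j)-2a\sum u_{ij}^2\Big]$$

is at most 1, provided that $u$ is supported on this bond direction and $|u_{ij}|\le1/2$.

**c) Removing the torus.** This torus is not cut in two by all six mirror families. We therefore transfer the bound to the infinite system, in the spirit of Ref. [14].

Let $u$ have finite support. In a cube of side $N'$, place $k\propto N'^3$ translates $Y_1,\dots,Y_k$ of $Y$ that involve disjoint sets of bonds. Every product of distinct $Y_l$ has the same form as $Y$. So, for $\varepsilon>0$, the torus average of $\prod_l(1+\varepsilon Y_l)$ is at most $(1+\varepsilon)^k$.

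Inside the cube, our state and the state of a large torus are both mixtures of Gibbs distributions with different boundary spins. Their ratio is at most $e^{O(N'^2)}$. Jensen's inequality and translation invariance give

$$k\,\mathbb E\ln(1+\varepsilon Y)\le O(N'^2)+k\ln(1+\varepsilon).$$

Letting $N'\to\infty$ and then $\varepsilon\to0$ yields $\mathbb EY\le1$.

Rotated tori give the same bound for the other five bond directions, in the same state. Hölder's inequality with six equal exponents now gives (4) for finite support, and a limit gives it for summable $u$.

### B. The common axis

Let Δ be the graph Laplacian of the Mn lattice, and $G_\gamma=(\gamma-\Delta)^{-1}$. In three dimensions $G_0(i,j)\le C/(1+|i-j|)$ [15].

Take a finite set $A$ and a number $g\ge\max_{i\in A}\sum_{j\in A}G_0(i,j)$. Put $v=G_\gamma1_A$ with $\gamma>0$. The maximum principle gives $0\le v\le g$, and summation by parts gives

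$$\sum_{\langle ij\rangle}(v_i-v_j)^2\le g|A|,\qquad \sum_{\langle ij\rangle}(v_i-v_j)(f_i-f_j)=\sum_{i\in A}\big[f_i-\gamma(G_\gamma f)_i\big].$$

As $\gamma\to0$, $\gamma G_\gamma f$ converges in mean square to a constant $\bar f$. Indeed, $-\Delta$ is a non-negative self-adjoint operator on translation covariant random fields. By ergodicity, its kernel contains only the constants.

Taking $u_{ij}=-\lambda(v_i-v_j)$ in (4), we obtain

$$\mathbb E\exp\Big[\lambda a\sum_{i\in A}(\bar f-f_i)\Big]\le e^{12a\lambda^2g|A|},\qquad|\lambda|\le\frac1{12g}. \tag{7}$$

For a single site, the first two orders in λ give $\mathbb Ef_i=\bar f$ and $\operatorname{Var}f_i\le24G_0(i,i)/a$. So $Q=\mathbb E\,S_iS_i^T$ is the same on all sites.

For a traceless symmetric matrix $W$, the average of $(e\cdot We)^2$ over directions is $\frac2{15}\operatorname{tr}W^2$. Applied to $W=S_iS_i^T-Q$, this gives

$$1-\operatorname{tr}Q^2\le180\,G_0(i,i)/a .$$

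The largest eigenvalue of $Q$ is at least $\operatorname{tr}Q^2$. Its eigenvector $n$ therefore satisfies the first inequality of (3).

From now on we take $e=n$, and $a_0$ large enough that $\bar f\ge7/8$. We set $\sigma_i=\operatorname{sign}(n\cdot S_i)$. Then

$$\mathbb E|S_i-\sigma_in|^2\le2\,\mathbb E(1-f_i)\le C/a. \tag{8}$$

### C. Defects

Call a site *tilted* if $f_i<3/4$. Call a bond a *defect* if $\tau_{ij}\ne\sigma_i\sigma_j$.

With $\lambda=1/(192g)$, (7) shows that all sites of $A$ are tilted with probability at most $e^{-a|A|/(3072g)}$.

If neither end of a bond is tilted, then $\sigma_i\sigma_jS_i\cdot S_j\ge1/2$. Given the spins, the $\tau_{ij}$ are independent, and such a bond is a defect with probability at most $e^{-a+2h}\le e^{-a/2}$.

Call a set $D$ of disjoint bonds *sparse* if every choice $A$ of one end per bond admits $g=g_*$, a constant fixed below. A defect has a tilted first end, a tilted second end, or neither. Summing over these cases gives, for sparse $D$,

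$$\mathbb P(\text{all bonds of }D\text{ are defects})\le(3e^{-ca})^{|D|}. \tag{9}$$

Now consider two spin configurations $S,S'$ sharing the same τ, with both $(S,\tau)$ and $(S',\tau)$ distributed according to our state. Call a bond *bad* if it is a defect in either copy. If all bonds of $D$ are bad, one copy accounts for at least half of them. For large $a$, this event has probability at most $(2\sqrt3\,e^{-ca/2})^{|D|}$.

We next extract sparse sets from connected ones, by the binary tree method of Ref. [16]. Fix a length ℓ exceeding the diameter of the hexagons of the Mn lattice, and put $\ell_k=10^k\ell$. Call a set of bonds *connected* if its midpoints can be linked by steps of length at most ℓ.

Let Γ be connected, with diameter at least $2\ell_k$. For $p\in\Gamma$ and $1\le j\le k$, a chain leaving $p$ contains a bond $p'$ with $\ell_j\le|p-p'|\le1.1\,\ell_j$. Define

$$D_0(p)=\{p\},\qquad D_j(p)=D_{j-1}(p)\cup D_{j-1}(p').$$

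By induction, $D_j(p)$ lies within $1.25\,\ell_j$ of $p$, and its two halves are at least $0.75\,\ell_j$ apart. Thus $D_k(p)$ has $2^k$ bonds. Seen from any one of them, the others form groups of $2^{j-1}$ bonds at distance at least $0.75\,\ell_j$. Since $\sum_j2^j10^{-j}$ converges, all these sets are sparse with a common $g_*$.

The number $N_k$ of possible sets $D_k(p)$ obeys $N_0=1$ and $N_k\le C\ell_k^3N_{k-1}^2$. Hence $2^{-k}\ln N_k\le\sum_j2^{-j}\ln(C\ell_j^3)\le C$, and

$$\mathbb P(p\text{ lies in a connected bad set of diameter}\ge2\ell_k)\le(Ce^{-ca/2})^{2^k}. \tag{10}$$

For $k=0$ the same bound holds without the condition on the diameter. For large $a$, there is almost surely no infinite connected bad set.

We use the following fact [17]. If a family of cycles generates all cycles of a graph modulo 2, then any division of a minimal cutset into two nonempty parts has a generating cycle that meets both. This covers cutsets between two sites, and between a site and infinity. Triangles and hexagons generate the cycles of the Mn lattice, so its minimal cutsets are connected in our sense.

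A minimal cutset enclosing $i$ meets a straight Mn chain through $i$ on both sides. If its diameter is below $2\ell_{k+1}$, it contains one of at most $C\ell_{k+1}$ specified bonds. Summing (10) over $k$ gives

$$\mathbb P(i\text{ is enclosed by a finite cutset of bad bonds})\le Ce^{-ca/2}. \tag{11}$$

### D. Freezing

The overlap $\rho_i=\sigma_i\sigma_i'$ can change only across bad bonds.

First obtain $S'$ by resampling the spins in Λ at fixed $\mathcal F_\Lambda$. Then $\rho=1$ outside Λ, so $\rho_i=-1$ implies the event in (11). With (8),

$$2\,[1-q_i(\Lambda)]=\mathbb E|S_i-S_i'|^2\le C/a,$$

uniformly in Λ. This is the second inequality of (3).

Next let $S$ and $S'$ be independent given τ. If $\rho_i\ne\rho_j$, a minimal cutset of bad bonds separates $i$ from $j$. It is connected, hence finite, and so encloses one of the two sites. By (11), this has probability at most $Ce^{-ca/2}$.

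Moreover, $|S_i\cdot S_j-\sigma_i\sigma_j|\le|S_i-\sigma_in|^2+|S_j-\sigma_jn|^2$. Hence $\mathbb E[(S_i\cdot S_j)(S_i'\cdot S_j')]\ge1-C/a$. This is the third inequality, and Result 2 is proved.

### E. The frozen pattern

**Result 3.** *Fix $h$ and $b$ with $\kappa<1$, and let $a\to\infty$. The signs $\sigma_i$ converge in distribution to the unique Gibbs state of the Ising weight*

$$\exp\Big(h\sum_{\langle ij\rangle}\sigma_i\sigma_j\Big)\prod_r\frac{\sinh bM_r}{bM_r},\qquad M_r=\Big|\sum_{j\in\text{cage}(r)}\sigma_j\Big|. \tag{12}$$

*The static correlation $\mathbb E\,m_i\cdot m_j$ converges to the correlation $\langle\sigma_i\sigma_j\rangle$ of this state.*

To see this, rotate the states so that $n$ is fixed, and take any limit point. By (8) and (9), it is concentrated on $S_i=\sigma_in$ and $\tau_{ij}=\sigma_i\sigma_j$.

The conditional probabilities for the flips of Sec. III, and those for the R spins, are continuous and do not contain $a$. They pass to the limit. There they are the Gibbs conditions for a ferromagnet in the variables $\sigma_i$ and $R_r\cdot n$.

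The path bound of Sec. III makes its magnetization vanish for every boundary condition. Its maximal and minimal states thus coincide, so its Gibbs state is unique. Integrating out $R_r$ gives (12). Finally, $|\mathbb E\,m_i\cdot m_j-\mathbb E\,S_i\cdot S_j|\le C/a$ by (3).

## V. Spin fluctuations

### A. Set up

Assume the conditions of Result 2, and let Λ contain the site $r$ and its cage. At fixed $\mathcal F_\Lambda$, the R spins precess according to

$$\dot R_r=\Omega\,R_r\times B_r,\qquad\Omega=K_R/\hbar J, \tag{13}$$

where $\hbar J$ is their angular momentum. The Mn dynamics is arbitrary, provided that the joint motion is stationary in the Gibbs state. Precession with or without a Langevin bath on the Mn spins is an example.

Dropping the index $r$, we write

$$\mathbb E\,R(t)\cdot R(0)=q_r(\Lambda)+\int e^{i\omega t}\mu(d\omega).$$

For given frozen variables, $\delta R$ has components parallel and perpendicular to the static field $\bar B$, with spectra $\mu_\parallel$ and $\mu_\perp$. If $\bar B=0$, any axis may be used. Then $\mu=\mathbb E(\mu_\parallel+\mu_\perp)$.

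Let $P_M$ be the probability that $M_r=M$, for $M=0,2,\dots,12$. Let $L(x)=\coth x-1/x$ be the Langevin function, with $L(x)/x=1/3$ at $x=0$.

### B. Results

**Result 4.** *The following hold uniformly in Λ.*

*(a) Fluctuations on different R sites are almost uncorrelated:*

$$|\mathbb E\,\delta R_r\cdot\delta R_{r'}|\le Cb^2/a\qquad(r\ne r'). \tag{14}$$

*(b) The spectrum is concentrated near zero and near the local precession frequency:*

$$\mathbb E\Big[\int\omega^2d\mu_\parallel+\int\big(|\omega|-\Omega|\bar B|\big)^2d\mu_\perp\Big]\le\frac{C\Omega^2}{a}. \tag{15}$$

*(c) For any function $F$ bounded by 1 and with Lipschitz constant at most 1,*

$$\int F\Big(\frac\omega\Omega\Big)d\mu=\sum_MP_M\Big\{L'(bM)F(0)+\frac{L(bM)}{bM}\big[F(M)+F(-M)\big]\Big\}+O\Big(\frac{1+b}{\sqrt a}\Big), \tag{16}$$

$$q_r(\Lambda)=\sum_MP_M\,L(bM)^2+O\Big(\frac b{\sqrt a}\Big). \tag{17}$$

The derivation starts from (3) and (8), which give

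$$\mathbb E|\delta B|^2\le C/a,\qquad\mathbb E\big(|\bar B|-M_r\big)^2\le C/a. \tag{18}$$

**a) Correlations.** Given the Mn spins, the R spins are independent, with densities proportional to $e^{bR\cdot B}$. The mean $L(b|B|)B/|B|$ has Lipschitz constant $b/3$ as a function of $B$. The covariance in (14) is the covariance of two such means at fixed $\mathcal F_\Lambda$. By Cauchy–Schwarz it is at most $(b^2/9)\max_r\mathbb E|\delta B_r|^2$, and (18) gives (14).

**b) Widths.** Subtract from (13) its conditional average, which vanishes by stationarity. This gives

$$\delta\dot R=\Omega\,\delta R\times\bar B+\zeta,\qquad\zeta=\Omega\big(R\times\delta B-\mathbb E[R\times\delta B|\mathcal F_\Lambda]\big),$$

with $\mathbb E|\zeta|^2\le\Omega^2\,\mathbb E|\delta B|^2$.

Take the third axis along $\bar B$, which is constant in time, and put $\psi=\delta R_1+i\,\delta R_2$. Then

$$\delta\dot R_3=\zeta_3,\qquad \dot\psi+i\Omega|\bar B|\psi=\zeta_1+i\zeta_2 .$$

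At fixed $\mathcal F_\Lambda$, the mean squares of the left sides are $\int\omega^2d\mu_\parallel$ and $\int(\omega+\Omega|\bar B|)^2d\mu_\psi$. The measure $\mu_\perp$ is the symmetrization of $\mu_\psi$. Since $\big||\omega|-\Omega|\bar B|\big|\le\big|\omega+\Omega|\bar B|\big|$, (15) follows.

**c) Weights.** By (15), we may move $\mu_\parallel$ to $\omega=0$ and $\mu_\perp$ to $\omega=\pm\Omega|\bar B|$. The error in (16) is $O(a^{-1/2})$, and it remains to find the masses of these two measures.

The first and second moments of the density proportional to $e^{bR\cdot B}$ have Lipschitz constants $O(b)$ in $B$. Replacing $B$ by $\bar B$ therefore costs $O(b/\sqrt a)$ on average.

With $x=b|\bar B|$, the resulting density has mean of length $L(x)$, parallel variance $L'(x)$ and perpendicular second moment $2L(x)/x$. The functions $L^2$, $L'$ and $L/x$ are bounded and Lipschitz. So (18) lets us replace $|\bar B|$ by $M_r$, which gives (16) and (17).

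Table I lists the weights for complete hydrogen disorder and weak R–Mn coupling. In this limit the signs in (12) are independent.

**Table I.** Spectrum of an R spin for $a\to\infty$, followed by $h,b\to0$. The first column is the central line. Each other column combines the two frequencies $\pm M\Omega$.

| $M$ | 0 | 2 | 4 | 6 | 8, 10, 12 |
|---|---|---|---|---|---|
| $4096\,P_M$ | 924 | 1584 | 990 | 440 | 132, 24, 2 |
| Weight | 0.484 | 0.258 | 0.161 | 0.072 | 0.026 |

## VI. Discussion

### A. Paramagnetic regime

At high temperature there is no static field, so the mode energy $\hbar\Omega|\bar B|$ vanishes as Λ grows. Our results do not determine the lineshape in this regime. They therefore do not decide between the two distributions of widths fitted in Ref. [3].

### B. Ordering transition

Define $T_{\rm SRO}$ as the highest temperature with static moments. Take $b=0$, and a hydrogen site energy $hk_BT$ no larger than $K/4$. Results 1 and 2 give

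$$K/a_0\le k_BT_{\rm SRO}\le6K .$$

The upper bound holds for any hydrogen arrangement, including that of the parent. Hence $T_{\rm SRO}/T_N\ge1/(6a_0)$, whatever the correlation length. This includes $h=0$, where the averaged correlation between distinct sites is exactly zero.

The estimate of Ref. [3] removes a shell of thickness $d=2.8$ Å from each cluster, which amounts to $T_{\rm SRO}=T_N(1-2d/L_c)^3$. It gives the 112 K and 161 K quoted there for the Tb samples. For Y(Mn₀.₉Al₀.₁)₂D₄, however, their values $L_c=13$ Å and $T_N=330$ K give about 61 K, against a measured 250 K.

The model allows this combination of a short length and a high temperature. The exchange $K$ makes the state rigid over the whole sample. The length $L_c$ only describes the sign pattern stored by the hydrogen, which by (12) depends on $h$ and $b$. For $b=0$, the limiting value of $\mathbb E\tau_{ij}$ is the neighbor correlation of (12). Fixed hydrogen site occupancies then fix $h$, and the limiting pattern does not depend on temperature, as observed for $L_c$.

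The model also predicts a common spin axis far beyond $L_c$. Clusters with independent axes would not have one. Polarization analysis on a single domain could test this.

### C. Spin dynamics below the transition

In the range $K_R^2/K\ll k_BT\ll K$, the errors in (14), (16) and (17) are small. Nearly saturated static Mn moments then coexist with R fluctuations that are almost independent from site to site.

The central line contains the longitudinal fluctuations of all R spins, and the entire signal of the cages with $M=0$. For ergodic dynamics μ has no atom at zero, so this line is quasielastic. Its root mean square width is at most of order $\Omega\sqrt{k_BT/K}$, which vanishes on cooling.

The transverse fluctuations in the other cages are local modes. Their energy $\hbar\Omega|\bar B|$ is zero in the paramagnet and approaches $K_RM/J$ at low temperature. These opposite trends are consistent with those reported for the two widths Γ₁ and Γ₂.

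Precession in the Mn field was proposed in Ref. [3], and the split into longitudinal and transverse parts goes back to Kubo and Toyabe [18]. The new elements are the existence of the static field, its discrete distribution, and the bound on the broadening.

### D. Limitations

The spins are classical, and hydrogen changes only the sign of the exchange. Crystal fields and a spread of couplings would smear the modes of Table I.

Hydrogen must be in equilibrium at the measuring temperature, so cooling far below its arrest is not covered. Neither is a uniform bias toward antiferromagnetic bonds, for which (6) fails.

The constant $a_0$ is far from optimal, and the absence of Bragg peaks is proved only for $\kappa<1$. The widths are bounded only from above. We have not calculated the Mn lineshape measured in the Y compounds.

## VII. Conclusion

In an isotropic Heisenberg model of the Laves hydrides, slow hydrogen freezes the Mn spins at finite temperature, while their averaged correlations can stay short ranged. The rare earth spins fluctuate almost independently, with a central line and discrete local modes of calculable weight. The main observations of Ref. [3] thus follow qualitatively from one Hamiltonian, with a frozen state that is rigid throughout the sample. It remains open whether this rigidity survives, for Heisenberg spins, on cooling well below the temperature at which hydrogen stops moving.
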